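\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\fR}{{\mathfrak R}}
\newcommand{\fV}{{\mathfrak V}}
\newcommand{\bn}{\mbox{\boldmath $n$}}
\newcommand{\inc}{{\mathrm{in}}}
\newcommand{\out}{{\mathrm{out}}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\head}[1]{\vspace*{2mm}\noindent\textbf{#1:} \ }
\newcommand{\pf}{\vspace*{2mm}\noindent\textit{Proof:} \ }
\newcommand{\eop}{\hfill$\square$\vspace*{2mm}}

\begin{document}

\title{Light-by-light scattering and the universal C*-algebra \\
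of the electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent {\bf Abstract.} An alternative is established for the vacuum
states on the universal C*-algebra of the electromagnetic field which
describe photons. Either two colliding photons deflect each other, or
photons are not scattered, emitted or absorbed by any state in the vacuum
sector. In the second case, given polynomial energy bounds, the free Maxwell
theory splits off as a tensor factor. No assumptions are made about
asymptotic completeness, the mass spectrum of matter or the analyticity of
amplitudes. It follows that light is scattered by light whenever Wilson loops
can be broken or soft photon clouds occur. \\[2mm]
{\bf Mathematics Subject Classification.} \ 81V10, 81T05, 81U40 \\[2mm]
{\bf Keywords.} \ electromagnetic field, Huygens' principle, crossing,
inverse scattering, topological charges
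}

\section{Introduction}

What it takes for the electromagnetic field to interact is an old question in
quantum field theory. Buchholz, Ciolli, Ruzzi and Vasselli gave it a precise
form \cite{BCRV1}. They constructed a C*-algebra $\fV$ which incorporates
Maxwell's equations and locality but no dynamics, so that theories of the
field correspond to vacuum states on $\fV$, and they asked for the states
which describe interaction. If the current vanishes, the field is free. But a
non-vanishing current is no sign of interaction. One obtains it already by
adding to the free field the curl of an independent generalized free vector
field, and this does not affect the photons. So one has to turn to
scattering.

Whether a theory without scattering must be free is a classical problem, cf.\
\cite[Sec.~4-6]{StWi}. For a massless scalar particle with complete
scattering states and trivial scattering matrix, Buchholz and Fredenhagen
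showed that the interpolating fields are local relative to the free field
\cite{BuFr1}, and Baumann identified them with Wick polynomials \cite{Ba}.
Massless particles do not scatter in dilation invariant theories
\cite{BuFr2}. In conformal theories they are generated by a free subtheory,
which Tanimoto showed to be a tensor factor in the scalar case \cite{Ta}. For
massive particles there is a related result of Mund \cite{Mu}. These results
do not cover electrodynamics, where the photons carry helicity, coexist with
matter and form infrared clouds. Nor can one appeal to crossing symmetry, by
which the collisions of two photons ought to determine the scattering of light
by anything else. Its proof requires a mass gap \cite{BEG1}. For massless
particles it has remained a conjecture, cf.\ \cite{CGHM}.

In this article we solve the problem for the electromagnetic field, starting
from much less than a trivial scattering matrix. We assume only that the
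elastic amplitude of two photons vanishes at non-zero scattering angles. Then
the incoming and outgoing photon fields coincide on the whole Hilbert space.
If the electromagnetic field obeys polynomial energy bounds, the theory is
moreover the tensor product of the free Maxwell theory and a remainder. In
such a product no Wilson loop can be broken and there are no infrared clouds.
Hence light-by-light scattering, found in perturbation theory by Heisenberg
and Euler \cite{HeEu}, accompanies these signatures of charged matter in every
theory of this class. We do not construct an interacting vacuum state. That
problem remains open, but it is reduced to the non-vanishing of a single
amplitude.

The argument rests on Buchholz's version of Huygens' principle \cite{Bu77},
applied to beams of restricted directions as in \cite{Bu82}. Our first
observation is that an outgoing and an incoming beam with different directions
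commute with the observables in a common region. Their commutator is therefore
fixed by its action on the vacuum, which is the collision of two photons. This
substitutes for crossing symmetry. Once the two photon fields agree, Huygens'
principle holds in both directions of time, as in \cite{BuFr1}. It still
permits commutators with multipole tails at spacelike distances. Our second
observation is that these tails are excluded by the positivity of their
two-point function.

We adopt the notation of \cite{BCRV1}. The algebra $\fV$ is generated by
unitaries $V(a,g)$, where $a \in \RR$ and $g$ belongs to the space $\Cc_1$ of
real, compactly supported, divergence free vector fields on Minkowski space. A
vacuum state $\omega$ is a pure, Poincar\'e invariant state which satisfies
the spectrum condition. Its GNS representation $(\pi,\Hc,\Omega)$ carries a
continuous unitary representation $U$ of the Poincar\'e group with Hamiltonian
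$H$. The von Neumann algebras $\fR(\Oc)$ generated by the $\pi(V(a,g))$ with
$\supp g$ in a double cone $\Oc$ form a local, covariant and irreducible net.
All vacuum states considered here have property L of \cite{BCRV1}. Thus
$\pi(V(a,g)) = e^{iaA(g)}$, and $F(f) \doteq A(\delta f)$ is a Wightman field,
where $\delta$ is the divergence of the antisymmetric tensor test function $f$.

The photon fields are recalled in the next section, where the main theorem is
stated. Its two parts are proved in the third and fourth sections. A summary
follows, and an appendix supplies the energy bounds for the photon fields.

\section{Photons}

Let $P_0$ project onto the vectors of mass zero. By the K\"all\'en-Lehmann
representation, the form
$\langle A(g_1)\Omega, P_0 A(g_2)\Omega\rangle$ is a multiple $Z \geq 0$ of
the two-point function of the free field, cf.\ \cite{BCRV1,BCRV3}. We say that
$\omega$ \textit{describes photons} if $Z>0$, and we assume this from now on.
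The vectors $P_0A(g)\Omega$ span the one-photon space $\Hc_1$.

We identify $Z^{-1/2}P_0A(g)\Omega$ with its \textit{profile}
$$
\xi_g(u,\ell) \doteq \int dy \, \delta(u - \ell y)\, g(y) \, ,
$$
where $u \in \RR$ and $\ell$ is a positive lightlike vector. The profile is
orthogonal to $\ell$, is taken modulo $\ell$, and is homogeneous of degree
$-1$ in $(u,\ell)$. Putting $\ell = n \doteq (1,\bn)$, $\bn \in S^2$, it
becomes a $u$-dependent tangent vector field on the sphere. Translations act
by $u \mapsto u - nx$. The scalar product is a positive multiple of
$$
\int d\bn \int_0^\infty \! d\nu \, \nu \;
\overline{\widehat{\xi}(\nu,\bn)} \cdot \widehat{\eta}(\nu,\bn) \, ,
\qquad
\widehat{\xi}(\nu,\bn) \doteq \int du \, e^{i\nu u}\, \xi(u,\bn) \, ,
$$
and $i \xi$ is the profile with transform $i\widehat{\xi}$ for $\nu>0$.

Let $\Kc$ be the space of all real profiles with compact support in $u$ whose
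$u$-derivatives of all orders are square integrable on $\RR \times S^2$. Its
completion $\overline{\Kc}$ in the norm
$|\xi| \doteq \|\xi\|_2 + \|\partial_u \xi\|_2$ is a complex subspace of
$\Hc_1$. The \textit{directions} of $\xi$ are the points $\bn$ where
$\xi(\cdot,\bn) \neq 0$. Given a double cone $\Oc$ with lower tip $x_-$ and
upper tip $x_+$, we call $\xi$ \textit{early} if it vanishes for $u > nx_-$
and \textit{late} if it vanishes for $u < nx_+$.

We use the following result of Buchholz \cite{Bu77}, cf.\ also
\cite[Sec.~2.2]{Ta}. There are two families of selfadjoint operators
$\phi^\out(\xi)$ and $\phi^\inc(\xi)$ on $\Hc$, $\xi \in \Kc$. Each is
Poincar\'e covariant, and its exponentials $W(\xi) = e^{i\phi(\xi)}$ satisfy
the Weyl relations and generate from $\Omega$ a Fock representation. In
particular,
$$
\phi^\out(\xi)\,\Omega = \xi \, , \qquad
\phi^\out(\xi)\,\eta = (\xi\times\eta)^\out + \langle \xi,\eta\rangle\,\Omega \, ,
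$$
and similarly for $\phi^\inc$. Huygens' principle holds in the form
\begin{equation} \label{huygens}
\begin{split}
W^\out(\xi) \in \fR(\Oc)' & \quad \mbox{if $\xi$ is early,} \\
W^\inc(\xi) \in \fR(\Oc)' & \quad \mbox{if $\xi$ is late.}
\end{split}
\end{equation}
In \cite{Bu77} the outgoing fields are constructed for a dense set of the
vectors $P_0B\Omega$, where $B=B^*$ is localized in the backward lightcone
with apex $x_-$. Since $W^\out(\xi)B'\Omega = B'W^\out(\xi)\Omega$ for $B'$
localized in the opposite cone, the construction extends by continuity to the
closure of this set. The closure contains all $\xi_g$ with $g$ supported in
the backward cone. By timelike duality of the free field \cite{Hi}, it
therefore contains all early profiles. The incoming case is analogous.

An operator $B$ is called smooth if $x \mapsto U(x)BU(x)^*$ is smooth in norm.
An open set $\Gc \subset \RR^4$ is called \textit{wide} if it contains a
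translate of every closed double cone. We write $\Dc(\Gc)$ for the span of the
vectors $B\Omega$ with $B$ smooth and localized in a double cone in $\Gc$, and
$\Hc^\infty$ for the intersection of the domains of all powers of $H$. The
Reeh-Schlieder theorem is needed in the following form.

\head{Core Lemma} If $\Gc$ is wide, $\Dc(\Gc)$ is a core for every power of $H$.

\pf Let $\Phi$ be orthogonal to $(1+H)^r\Dc(\Gc)$ and let $B$ be smooth and
local. The function $x \mapsto \langle\Phi,U(x)(1+H)^rB\Omega\rangle$ vanishes
on an open set, hence everywhere by the spectrum condition. The space
$\Dc(\RR^4) \subset \Hc^\infty$ is dense and translation invariant, so it is a
core for $H^r$. Thus $\Phi = 0$. \eop

The next lemma is proved in the appendix. There and in the following, $c$
denotes positive constants whose values may change.

\head{Energy Lemma} Let $\phi$ be either $\phi^\out$ or $\phi^\inc$.

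\noindent (i) For $\xi \in \Kc$ one has
$\|\phi(\xi)(1+H)^{-1}\| \leq c\,|\xi|$, and $\phi(\xi)$ is essentially
selfadjoint on every core for $H$. The operators $\phi(\xi)$ and $W(\xi)$
leave $\Hc^\infty$ invariant. The bound and the Weyl relations extend to
$\overline{\Kc}$.

\noindent (ii) Let $a(\xi) \doteq (\phi(\xi)+i\phi(i\xi))/2$. If $\xi_j$ are
orthonormal and have frequencies in a bounded subset of $[1,\infty)$, then
$\sum_j \|a(\xi_j)\Phi\|^2 \leq c\,\|(1+H)^2\Phi\|^2$ for $\Phi \in \Hc^\infty$.

\vspace*{2mm}
We can now formulate the hypotheses and the result.

\head{Definition} \textit{Photons do not deflect each other} in the state
$\omega$ if
$\langle (\xi'\times\eta')^\out, (\xi\times\eta)^\inc\rangle = 0$
for all $\xi,\eta,\xi',\eta' \in \Kc$ such that the directions of $\xi'$ are
disjoint from those of $\xi$ and $\eta$.

\head{Definition} The state $\omega$ has \textit{property E} if the operators
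$F(f)$ are defined, linear in $f$ and essentially selfadjoint on $\Hc^\infty$,
and if $\|F(f)(1+H)^{-r}\|$ is bounded by a Schwartz norm of $f$ for some
fixed $r$.

\vspace*{2mm}
For a wedge $\Wc$, let $\fR(\Wc)$ be the von Neumann algebra generated by the
$\fR(\Oc)$, $\Oc \subset \Wc$. The subscript $0$ in
$(\Hc_0,U_0,\Omega_0,\fR_0)$ refers to the free Maxwell theory.

\head{Theorem} Let $\omega$ be a vacuum state on $\fV$ which has property L
and describes photons, and suppose that the photons do not deflect each other.

\noindent (i) Then $\phi^\inc(\xi) = \phi^\out(\xi)$ on $\Hc$ for all
$\xi \in \Kc$.

\noindent (ii) If $\omega$ also has property E, there is a factorization
$$
\Hc = \Hc_0\otimes\Hc_{\rm r} \, , \quad U = U_0\otimes U_{\rm r} \, , \quad
\Omega = \Omega_0\otimes\Omega_{\rm r} \, , \quad
\fR(\Wc) = \fR_0(\Wc)\otimes\fR_{\rm r}(\Wc)
$$
for all wedges $\Wc$, in which the photon field is the free field on the first
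factor.

\vspace*{2mm}
Taking intersections, the algebras
$\fR^d(\Oc) \doteq \bigcap_{\Wc\supset\Oc}\fR(\Wc)$ of the dual net factorize
as well.

\section{Crossing}

On $\Hc^\infty$ we define the operators
$$
D(\xi) \doteq \phi^\out(\xi)-\phi^\inc(\xi) \, , \qquad
X(\xi,\eta) \doteq [D(\xi),\phi^\inc(\eta)] \, .
$$
Thus $X(\xi,\eta)$ is the deviation of $[\phi^\out(\xi),\phi^\inc(\eta)]$ from
its free value. Its matrix elements describe the scattering of a photon by
arbitrary targets. The two lemmas in this section hold whether or not the
photons interact.

\subsection{Separated beams}

\head{Crossing Lemma} Let the directions of $\xi,\eta \in \Kc$ lie in disjoint
closed spherical caps. There is a wide region $\Gc$ such that, for all smooth
$B$ localized in double cones in $\Gc$,
\begin{equation} \label{crossing}
X(\xi,\eta)\,B\,\Omega =
B\,\big( (\xi\times\eta)^\out-(\xi\times\eta)^\inc \big) \, .
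\end{equation}
In particular, $X(\xi,\eta)=0$ if the two collision states coincide.

\pf Let both profiles vanish for $|u|>R$. Let $\Gc$ be the set of all $y$ such
that $ny>R$ on the first cap and $ny<-R$ on the second. The caps are strictly
separated by a plane, so there is a vector $y$ with $ny>0$ on the first cap
and $ny<0$ on the second. Any double cone, translated by a large multiple of
$y$, lies in $\Gc$. Hence $\Gc$ is wide.

For double cones in $\Gc$ the profile $\xi$ is early and $\eta$ is late. By
\eqref{huygens}, $B$ commutes with $\phi^\out(\xi)$ and $\phi^\inc(\eta)$, and
therefore with $X(\xi,\eta)$. The Fock structure gives
$X(\xi,\eta)\Omega =(\xi\times\eta)^\out-(\xi\times\eta)^\inc$, which proves
\eqref{crossing}. The last statement follows from the Core Lemma and the
energy bounds. \eop

\subsection{The forward direction}

The preceding argument fails for parallel beams. To treat them, we fix
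measurable functions $s_j : S^2 \to \{\pm 1\}$ which tend weakly to $0$ in
$L^2(S^2)$. Multiplication by $s_j$ is unitary on $\Hc_1$, tends weakly to $0$
there, and preserves $\Kc$ and the norm $|\cdot|$.

\head{Forward Lemma} For $\xi \in \Kc$ and $\Phi \in \Hc^\infty$ one has
$D(s_j\xi)\Phi \to 0$ in norm.

\pf Let $C \in \fR(\Oc)$ and let $\xi' \in \Kc$ be early for $\Oc$. By
\eqref{huygens},
$$
\langle s_j\xi',C\,s_j\xi\rangle
= \langle C^*\Omega,\phi^\out(s_j\xi')\,s_j\xi\rangle
= \langle \Omega, C\Omega\rangle\,\langle\xi',\xi\rangle
+ \langle C^*\Omega,(s_j\xi'\times s_j\xi)^\out\rangle \, .
$$
The last term tends to $0$, since the two-photon vectors converge weakly to
$0$. The early profiles are total in $\Hc_1$ and the expressions are uniformly
bounded. So the limit is
$\langle \Omega, C\Omega\rangle\langle\xi',\xi\rangle$ for all
$\xi' \in \Hc_1$. For $C=B^*B$ this gives
\begin{equation} \label{narrow}
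\lim_j \|B\,s_j\xi\| = \|B\Omega\|\,\|\xi\|
\quad \mbox{for all local $B$.}
\end{equation}
Given $\varepsilon>0$, the Core Lemma provides smooth operators $B_+$ and
$B_-$, localized in a distant forward and a distant backward lightcone, such
that $\|(1+H)(\Phi-B_\pm\Omega)\| \leq \varepsilon$. By \eqref{huygens},
$$
\phi^\out(s_j\xi)B_+\Omega = B_+s_j\xi \, , \qquad
\phi^\inc(s_j\xi)B_-\Omega = B_-s_j\xi \, .
$$
Hence
$\|D(s_j\xi)\Phi\| \leq 2c\,|\xi|\,\varepsilon + \|(B_+-B_-)s_j\xi\|$.
By \eqref{narrow} the last term has a limit which is at most
$2\varepsilon\|\xi\|$. \eop

\subsection{Absence of scattering}

We now prove part (i) of the theorem. First, let $\xi,\eta \in \Kc$ have
disjoint directions. Split $\xi$ into its parts over the sets $s_j=1$ and
$s_j=-1$. Since photons do not deflect each other, the mixed terms in the
elastic amplitude vanish, so
$$
\langle (\xi\times\eta)^\out,(\xi\times\eta)^\inc\rangle
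= \langle \phi^\out(s_j\xi)\,\eta, \, \phi^\inc(s_j\xi)\,\eta\rangle \, .
$$
By the Forward Lemma the right hand side tends to $\|\xi\|^2\|\eta\|^2$. This
is the squared norm of both collision states, so they are equal.

The Crossing Lemma now yields $X(\xi,\eta)=0$ if the directions lie in
disjoint closed caps. By subdivision the same holds for disjoint compact sets
of directions. It extends to disjoint measurable sets, because these can be
approximated from within by compact sets and the matrix elements of $X$ are
continuous in the norm $|\cdot|$. For arbitrary $\xi,\eta \in \Kc$ we conclude
that $X(\xi,\eta)=X(s_j\xi,s_j\eta)$. Therefore
$$
|\langle\Phi',X(\xi,\eta)\Phi\rangle| \leq
\|D(s_j\xi)\Phi'\|\,\|\phi^\inc(s_j\eta)\Phi\|
+ \|\phi^\inc(s_j\eta)\Phi'\|\,\|D(s_j\xi)\Phi\| \, ,
$$
and this tends to $0$ for $\Phi,\Phi' \in \Hc^\infty$. Thus incoming and
outgoing fields have the free commutation relations with each other. It
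follows that the operators $D(\xi)$ commute among themselves. By continuity
they commute as forms for all $\xi \in \overline{\Kc}$.

Finally, let $\xi \in \overline{\Kc}$ have frequencies in
$[\varepsilon,1/\varepsilon]$ and put $d \doteq a^\out(\xi)-a^\inc(\xi)$. Then
$\|d\Phi\|=\|d^*\Phi\|$ on the domain of $H$, and $d$ lowers the energy by at
least $\varepsilon$. Let $Q_E$ project onto energies in $[0,E]$. We have
$dQ_E=0$ for $E<\varepsilon$. If $dQ_E=0$, then $d^*Q_E=0$, hence $Q_Ed=0$ and
$dQ_{E+\varepsilon}=Q_E\,d\,Q_{E+\varepsilon}=0$. By induction $d=0$, so
$D(\xi)=0$. These $\xi$ are dense in $\overline{\Kc}$. In view of essential
selfadjointness, part (i) follows.

\section{Decoupling}

In this section $\phi^\inc=\phi^\out \doteq \phi$, and $\omega$ has property
E. By covariance, the operators $F(f)$ leave $\Hc^\infty$ invariant. According
to \eqref{huygens}, $W(\xi)$ commutes with $\fR(\Oc)$ both for early and for
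late profiles. We have to show that it does so for the profiles $\xi_g$ with
$g$ supported spacelike to $\Oc$. These are in general neither early nor late,
nor sums of such profiles.

\subsection{Commutators}

We write $F(T;f) \doteq F(Tf)$ for a constant antisymmetric tensor $T$ and a
scalar test function $f$. By the energy bounds, $i[\phi(\xi),F(T;f)]$ is a
distribution of finite order in $(u,\bn,y)$, with values in the bounded
operators from the domain of $H^{r+1}$ to $\Hc$. Huygens' principle confines
its support to the hypersurface $u=ny$. Hence there is a unique finite
expansion
\begin{equation} \label{expansion}
i\,[\phi(\xi),F(T;f)] = \sum_{k=0}^K \int dy \, f(y)\;
c_k\big( (\partial_u^k\xi)(\ell y,\ell),\,T;\,y\big) \, .
\end{equation}
The first argument of $c_k$ lies in the space $\Tc_k$ of smooth vector fields
$e(\ell)$ which are orthogonal to $\ell$, taken modulo $\ell$, and homogeneous
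of degree $-1-k$. By uniqueness, each $c_k$ is Poincar\'e covariant, and hence
tempered in $y$. So \eqref{expansion} extends by continuity to Schwartz
functions $f$ and to profiles which are Schwartz functions of $u$.

Conversely, $c_k(e,T;f)$ is obtained by inserting the profile
$(u-ny)^k e(\bn)/k!$, cut off outside a small neighborhood of the set
$\{u=ny : y \in \supp f\}$, and expanding in powers of $y$. Thus it is a
finite sum of commutators $i[\phi(\xi),F(T;f')]$, where
$\supp f' \subset \supp f$ and the directions of $\xi$ lie in $\supp e$. In
particular, it leaves $\Hc^\infty$ invariant and is symmetric for real
arguments.

We say that two double cones $\Oc,\Oc'$ are \textit{separated over a cap} $N$
if their closures are spacelike separated and $ny \neq ny'$ for all
$\bn \in N$ and all $y,y'$ in these closures. Let $\supp f \subset \Oc$ and
$\supp e \subset N$. Then the cut off profiles can be chosen early or late for
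$\Oc'$. So the following statements hold on $\Hc^\infty$, the second one by the
Jacobi identity.

\vspace*{1mm}
\noindent (a) $c_k(e,T;f)$ commutes with the smooth operators in $\fR(\Oc')$.

\noindent (b) If $\Oc,\Oc'$ are also separated over a cap
$N' \supset \supp e'$, and $\supp f' \subset \Oc'$, then $c_k(e,T;f)$ commutes
with $c_k(e',T';f')$.

\subsection{Finite covariance}

For $k \geq 2$, let $\Pc_k$ be the span of the functionals
\begin{equation} \label{poly}
e \mapsto \int d\bn \; n_{\rho_1}\cdots n_{\rho_{k-2}}\,
(n_\mu e_\nu-n_\nu e_\mu)
\end{equation}
on $\Tc_k$, and put $\Pc_0=\Pc_1=\{0\}$. We need two known facts.

The first is that every finite dimensional Lorentz invariant space of
distributions on $\Tc_k$ lies in $\Pc_k$. Indeed, the two helicity components
of such distributions are homogeneous functions of a spinor and its conjugate,
of bidegrees $(k,k-2)$ and $(k-2,k)$. The only finite dimensional invariant
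subspaces of these representations consist of the polynomials
\cite[Ch.~III]{GGV}, which are the kernels in \eqref{poly}.

The second is the finite covariance theorem \cite{BoVl,BEG2}. Let $w_+$ and
$w_-$ be tempered distributions on $\RR^4$ which are boundary values from the
forward and backward tube, respectively, and which agree at spacelike points.
Then $w_+$ is given in its tube by a finite sum $\sum_i p_i(z)f_i(z^2)$ with
polynomials $p_i$.

\head{Finite Covariance Lemma} If $e \in \Tc_k$ is annihilated by $\Pc_k$,
then $c_k(e,T;f)=0$.

\pf We fix $k$ and consider $\Psi(e,T;y) \doteq c_k(e,T;y)\Omega$. Like
$F(T;y)\Omega$, it is the boundary value of a holomorphic function on the
forward tube. Let $\tau \doteq (1,0,0,0)$.

\vspace*{1mm}
\noindent \textit{Step 1: sharp directions.} For $0<t\leq 1$ choose
$h(u)=\int d\nu\,\kappa(\nu)e^{i\nu u}$, with $\kappa$ smooth and supported in
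$[1,2]$, such that $h^{(l)}(it)=\delta_{lk}$ for $l=0,\dots,K$. The functions
$\kappa$ can be chosen uniformly bounded in $t$. For real $e$ and
$\xi_e \doteq ({\rm Re}\,h)\,e$ one has
$$
\phi(({\rm Re}\,h)\,e)+i\,\phi(({\rm Im}\,h)\,e)=2a(\xi_e) \, ,
$$
and this operator annihilates $\Omega$. Applying \eqref{expansion} to $\Omega$
and continuing to $y=it\tau$, we obtain
$$
\Psi(e,T;it\tau)=2i\,a(\xi_e)\,F(T;it\tau)\,\Omega \, .
$$
By part (ii) of the Energy Lemma, $e \mapsto \Psi(e,T;it\tau)$ is therefore a
Hilbert-Schmidt map on the square integrable vector fields on $S^2$. Its
Hilbert-Schmidt norm is bounded by a power of $1/t$. The map intertwines
rotations, so its kernel is continuous in $\bn$ and obeys a bound of the same
kind pointwise.

We thus obtain vector valued tempered distributions $\Psi(\ell,\epsilon,T;y)$
for sharp $\ell$. They are linear in $T$ and in the polarization $\epsilon$,
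which is orthogonal to $\ell$ and taken modulo $\ell$. They are homogeneous of
degree $k-1$ in $\ell$, holomorphic in the tube, and covariant,
$$
U(\Lambda)\,\Psi(\ell,\epsilon,T;z)
=\Psi(\Lambda\ell,\Lambda\epsilon,\Lambda T;\Lambda z) \, .
$$

\noindent \textit{Step 2: the two-point function.} Let
$\ell_\pm \doteq (1,0,0,\pm 1)$ and consider, for real polarizations and
tensors,
$$
w(z) \doteq \langle \Psi(\ell_+,\epsilon,T;0),\,
\Psi(\ell_-,\epsilon',T';z)\rangle \, .
$$
By (b), applied to caps shrinking to the two directions, $w$ agrees with the
two-point function in the opposite order at all spacelike $z$ with
$(\ell_+z)(\ell_-z) \neq 0$. The difference of the two distributions has
finite order. So, after multiplication by $(\ell_+z)^M(\ell_-z)^M$ for some
$M$, they agree at all spacelike points. This multiplication does not change
the support properties in momentum space. By the finite covariance theorem,
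\begin{equation} \label{rational}
(\ell_+z)^M(\ell_-z)^M\,w(z)=\sum_i p_i(z)f_i(z^2)
\end{equation}
in the forward tube. By sesquilinearity this holds also for complex
polarizations and tensors.

\vspace*{1mm}
\noindent \textit{Step 3: finite rank.} Let
$\chi \doteq \Psi(\ell_+,\epsilon,T;i\tau/2)$, where $\epsilon$ and $T$ are
eigenvectors of the rotations about the third axis. Then $\chi$ is an
eigenvector of the angular momentum $J_3$. Let $R_\theta$ be the rotation
about the second axis with $R_\theta\ell_+=(1,\sin\theta,0,\cos\theta)$. For
$0<\theta<2\pi$ put $b \doteq \cot(\theta/2)$. The null rotation $L_b$ with
$$
L_b\ell_+=\ell_+ \, , \qquad
L_b\ell_-=(1+b^2,\,2b,\,0,\,b^2-1)=(1+b^2)\,R_\theta\ell_+
$$
has matrix elements which are polynomials in $b$. The same is true of
$(1+b^2)R_\theta$.

We apply $U(L_b)^{-1}$ to both vectors in $\langle\chi,U(R_\theta)\chi\rangle$.
This expresses the scalar product through functions $w$ as in Step 2,
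evaluated at $z=iL_b^{-1}\tau$. At this point $z^2=-1$ and
$(\ell_+z)(\ell_-z)=-(1+b^2)$. So \eqref{rational} gives
$$
\langle\chi,U(R_\theta)\chi\rangle=\frac{q(b)}{(1+b^2)^{M'}}
$$
for some polynomial $q$ and some integer $M' \geq 0$. The left hand side is
bounded, so $q$ has degree at most $2M'$. The right hand side is then a
trigonometric polynomial in $\theta$. Hence $\chi$ has bounded spectrum with
respect to $J_2$.

In a representation of spin $j$, every eigenvector of $J_3$ has a non-zero
component with $J_2=j$. Components of different spin are orthogonal and cannot
cancel. Thus $\chi$ contains only finitely many spins, and its orbit under
rotations spans a finite dimensional space. It follows that the map
$e\otimes T \mapsto \Psi(e,T;i\tau/2)$ has finite rank.

An element of the kernel of this map gives $\Psi=0$ on the whole tube, by
translation covariance and analyticity. So the kernel is Lorentz invariant,
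and its annihilator is a finite dimensional invariant space of distributions.
The tensor components of these distributions span again a finite dimensional
invariant space, so they lie in $\Pc_k$. Therefore $c_k(e,T;f)\Omega=0$ if $e$
is annihilated by $\Pc_k$.

\vspace*{1mm}
\noindent \textit{Step 4: the operators.} Let $\supp f \subset \Oc$, and let
$e$ be annihilated by $\Pc_k$ and supported in a small cap $N$. There is a
spacelike vector $y$ with $ny>0$ on $N$. Any double cone, translated by a
large multiple of $y$, is separated from $\Oc$ over $N$. By (a), Step 3 and
the Core Lemma, $c_k(e,T;f)=0$.

Hence each matrix element of $c_k(\,\cdot\,,T;f)$ agrees on every small cap
with some element of $\Pc_k$. These elements have real analytic kernels, so
the ones belonging to overlapping caps coincide. As the sphere is connected,
the matrix element lies in $\Pc_k$. \eop

\subsection{Tensor products}

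We can now prove part (ii) of the theorem. The classical Maxwell field
belonging to a profile $\xi$ is, up to normalization,
$$
F_\xi(y) \doteq \int d\bn \; (n\wedge\partial_u^2\xi)(ny,\bn) \, .
$$
The functionals \eqref{poly}, applied to $(\partial_u^k\xi)(\ell y,\ell)$, are
its derivatives of order $k-2$ at $y$. So the preceding lemma turns
\eqref{expansion} into a finite sum
\begin{equation} \label{local}
i\,[\phi(\xi),F(T;f)]=\sum_\alpha C_\alpha(T;\,f\,\partial^\alpha F_\xi) \, ,
\end{equation}
where the $C_\alpha$ are operator valued distributions with polynomial energy
bounds and the tensor indices of $F_\xi$ are contracted.

\vspace*{1mm}
\noindent \textit{Locality.} Let $g \in \Cc_1$ be supported in a double cone
which is spacelike to $\Oc$. The field $F_{\xi_g}$ is a multiple of the
commutator function of the free theory, so it vanishes in $\Oc$. By
\eqref{local}, $\phi(\xi_g)$ commutes on $\Hc^\infty$ with all $F(f)$,
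$\supp f \subset \Oc$. For $\Phi \in \Hc^\infty$, the function
$t \mapsto W(t\xi_g)\Phi$ is differentiable in the graph norm of each power of
$H$, cf.\ the appendix. So $W(-t\xi_g)F(f)W(t\xi_g)\Phi$ is constant in $t$.
Hence $W(\xi_g)$ commutes with the selfadjoint closure of $F(f)$. By the local
Poincar\'e lemma of \cite{BCRV1}, the exponentials of these operators generate
$\fR(\Oc)$. Thus
\begin{equation} \label{relative}
W(\xi_g) \in \fR(\Oc)' \, .
\end{equation}

\noindent \textit{Fock structure.} The polynomials in $F$ generate a dense
subspace from $\Omega$. Indeed, the projection onto its closure commutes with
$H$. By the energy bounds it commutes with the $F(f)$ on $\Hc^\infty$, hence
with their closures, so it is $1$ by irreducibility.

Let $\Phi=F(f_1)\cdots F(f_m)\Omega$ and let $\xi$ have frequencies below $1$.
Commuting $a(\xi)$ to the right by means of \eqref{local} gives
$$
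a(\xi)\Phi=\int d\bn\int_0^1 \! d\nu\,\nu\;
\overline{\widehat{\xi}(\nu,\bn)}\cdot\Phi(\nu,\bn)
$$
with a bounded vector valued function $\Phi(\nu,\bn)$. So
$\xi \mapsto a(\xi)\Phi$ is a Hilbert-Schmidt map at low frequencies. At high
frequencies this holds by the Energy Lemma. Thus the mean photon number is
finite on a dense set of vectors, and the representation of the Weyl operators
is a multiple of the Fock representation \cite[Thm.~5.2.14]{BrRo}. We obtain
$\Hc=\Hc_0\otimes\Hc_{\rm r}$ with $W(\xi)=W_0(\xi)\otimes 1$. The vector
$\Omega$ induces the Fock state and $U$ acts covariantly on the irreducible
family $W_0$. So $\Omega$ and $U$ factorize as stated.

\vspace*{1mm}
\noindent \textit{Splitting.} Both nets are generated by selfadjoint Wightman
fields with cyclic vacuum. They therefore satisfy wedge duality,
$\fR(\Wc')'=\fR(\Wc)$ and $\fR_0(\Wc')'=\fR_0(\Wc)$ \cite{BiWi,DSW}. Together
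with \eqref{relative} this yields
$$
\fR_0(\Wc)\otimes 1 \ \subset\ \fR(\Wc) \ \subset\
\fR_0(\Wc)\otimes B(\Hc_{\rm r}) \, .
$$
The algebra $\fR_0(\Wc)$ is a factor. By the splitting theorem of Ge and
Kadison \cite{GeKa}, any von Neumann algebra between these two bounds has the
form $\fR_0(\Wc)\otimes\fR_{\rm r}(\Wc)$. This completes the proof of the
theorem.

\subsection{Charged matter}

Let $\Lc$ and $\widetilde{\Lc}$ be spacelike separated tubular neighborhoods
of two simply linked circles. Let $g \in \Cc_1$ be a loop function in $\Lc$,
that is, the line current of the circle smeared with a test function of
integral one. Then $V(a,g)$ is a Wilson loop of charge $a$. In the presence of
matter with this charge, one expects it to be a product of Wilson lines which
end on charged fields and are localized in contractible parts of $\Lc$.
Following \cite{CHMP,BCM}, we say that the loop \textit{can be broken} if
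$\pi(V(a,g))$ lies in the von Neumann algebra generated by the $\fR^d(\Oc)$,
$\Oc \subset \Lc$. The other familiar signature of charged matter is the
appearance of \textit{infrared clouds} \cite{Bu82}. By this we mean that the
representation $W^\out$ on $\Hc$ is not a multiple of the Fock representation.

\head{Corollary} Let $\omega$ be a vacuum state on $\fV$ which has properties
L and E and describes photons. If some Wilson loop of non-zero charge can be
broken, or if there are infrared clouds, then photons deflect each other.

\pf Suppose they do not. Then there are no infrared clouds by the theorem.

Let $\widetilde{g}=\delta\widetilde{f}$ be a loop function in
$\widetilde{\Lc}$. Let $\widetilde{A}$ be the Hodge dual of the free field on
the first factor, smeared with $\widetilde{f}$. It does not depend on the
choice of $\widetilde{f}$, since the free current vanishes. Given
$\Oc \subset \Lc$, the causal Poincar\'e lemma of \cite{BCRV1} allows us to
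choose $\widetilde{f}$ with support spacelike to $\Oc$. By a partition of
unity, the unitaries $e^{it\widetilde{A}}$ commute with $\fR^d(\Oc)$.

On the other hand, $F$ and the dual free field are closed and relatively
local. So $[\widetilde{A},A(g)]$ is translation invariant, by the argument in
the appendix of \cite{BCRV1}. It maps $\Omega$ to a multiple of $\Omega$ and
commutes with distant local operators, so it is a multiple of $1$ by the Core
Lemma. Its value is $Z^{1/2}$ times the commutator of the linked electric and
magnetic fluxes in the free theory. That commutator is a non-zero multiple of
the linking number \cite{BCRV3}. Hence conjugation by $e^{it\widetilde{A}}$
multiplies $\pi(V(a,g))$ by $e^{ita\gamma}$ for some $\gamma \neq 0$. So the
loop cannot be broken if $a \neq 0$. \eop

Thus a vacuum state with properties L and E whose photons do not scatter
always carries a topological charge. It is of the kind found in \cite{BCRV2}
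for pairs of linear fields.

\section{Summary}

We have shown that the interaction of the photons in a vacuum state on $\fV$
is decided by their elastic two-body amplitude. If it vanishes away from the
forward direction, photons do not react to any state of the vacuum sector.
Given property E, the free Maxwell theory is then a tensor factor, the photon
fields are in a Fock representation, and Wilson loops cannot be broken.
Conversely, broken loops or infrared clouds force light to scatter off light.
In the interacting case, relation \eqref{crossing} expresses the scattering of
photons by arbitrary targets through the collision states of two photons.

Property E was used only for the locality of the photon field and its
consequences. We have not shown that it follows from property L. Nor do our
results decide whether vacuum states with light-by-light scattering exist.
They also leave open the conjecture of Benedetti, Casini and Mag\'an
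\cite{BCM} that a topological charge of the above kind enforces a free photon.
By the theorem, it would suffice for this conjecture to show that such a
charge makes the elastic amplitude vanish.

\section*{Appendix}

We prove the Energy Lemma for $\phi=\phi^\out$; the incoming case follows by
reversing time. Bounds of this type, for profiles which vanish to high order
at zero frequency, were obtained in \cite{AlDy}. The induction in part (ii) is
modelled on \cite{Bu90}.

\vspace*{2mm}
\noindent \textit{Proof of (i):} \ Given $\eta \in \Kc$, choose $x$ such that
$\eta$ vanishes for $u>nx$. Let $\Gc$ be the forward lightcone with apex $x$
and let $\Phi=B\Omega \in \Dc(\Gc)$. If $\xi \in \Kc$ also vanishes for
$u>nx$, then $W(\xi)$ and $\phi(\partial_u\xi)$ commute with $B$ and $[H,B]$.
The transformation law of the Hamiltonian in Fock space therefore carries over
to $\Phi$,
\begin{equation} \label{shift} \tag{A.1}
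W(\xi)^*H\,W(\xi)\,\Phi=
\big(H-\phi(\partial_u\xi)+c\,\|\partial_u\xi\|_2^2\big)\,\Phi \, .
\end{equation}
The left hand side has a non-negative scalar product with $\Phi$, and $\xi$
may be multiplied by any real number. Hence
\begin{equation} \label{form} \tag{A.2}
|\langle\Phi,\phi(\eta)\Phi\rangle| \leq
c\,\|\eta\|_2\,\langle\Phi,(1+H)\Phi\rangle
\end{equation}
whenever $\eta=\partial_u\xi$, that is, whenever $\int du\,\eta=0$.

For general $\eta$ we subtract
$\eta_L(u,\bn) \doteq L^{-1}\varrho(u/L)\int du'\,\eta(u',\bn)$, where
$\varrho$ is a test function of integral one with support in $[-2,-1]$. As
$L\to\infty$, one has $\|\eta_L\|_2 \to 0$ and
$\phi(\eta_L)\Phi=B\eta_L \to 0$. So \eqref{form} holds for all $\eta$.

By covariance, $[H,\phi(\eta)]=i\phi(\partial_u\eta)$ on $\Dc(\Gc)$. Thus the
form $\phi(\eta)$ and its commutator with $H$ are both bounded by
$c\,|\eta|\,(1+H)$ on a core for all powers of $H$. The commutator theorem
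\cite[Thm.~X.36$'$]{ReSi} gives $\|\phi(\eta)(1+H)^{-1}\| \leq c\,|\eta|$ and
essential selfadjointness on every core for $H$. It applies equally to the
limit forms with $\eta \in \overline{\Kc}$. Convergence on a common core
implies strong convergence of the exponentials, so the Weyl relations extend.

Relation \eqref{shift} and the formula for $[H,\phi(\eta)]$ now extend to
$\Hc^\infty$. By iteration they show that $\phi(\xi)$ and $W(\xi)$ leave
$\Hc^\infty$ invariant for $\xi \in \Kc$. They also show that
$t \mapsto W(t\xi)\Phi$ is differentiable in the graph norms of all powers of
$H$. \eop

\noindent \textit{Proof of (ii):} \ Let $N \doteq \sum_j a(\xi_j)^*a(\xi_j)$
for finitely many $\xi_j$. Let $m_E$ be the supremum of
$\langle\Phi,N\Phi\rangle$ over unit vectors $\Phi$ of energy at most $E$.
Each $a(\xi_j)$ lowers the energy by at least $1$, so $m_E=0$ for $E<1$. For
such unit vectors, the commutation relations give
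$$
\langle\Phi,N\Phi\rangle^2 \leq \langle\Phi,N^2\Phi\rangle
=\sum_j\langle a(\xi_j)\Phi,N\,a(\xi_j)\Phi\rangle+\langle\Phi,N\Phi\rangle
\leq (m_{E-1}+1)\,\langle\Phi,N\Phi\rangle \, .
$$
Hence $m_E \leq E$. Decomposing $\Phi \in \Hc^\infty$ into energy intervals of
unit length, we obtain $\|N^{1/2}\Phi\| \leq c\,\|(1+H)^2\Phi\|$, with $c$
independent of the $\xi_j$. \eop

\end{document}
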